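\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{tm}{Theorem}[section]
\newtheorem{pr}[tm]{Proposition}
\newtheorem{lm}[tm]{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\proj}{\mathbb P}
\newcommand{\fn}{\mathbb F_n}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fD}{\mathfrak D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\La}{\Lambda}
\newcommand{\om}{\omega}
\newcommand{\si}{\sigma}
\newcommand{\Si}{\Sigma}
\newcommand{\Up}{\Upsilon}
\newcommand{\ph}{\varphi}
\DeclareMathOperator{\ord}{ord}
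\DeclareMathOperator{\Div}{div}

\begin{document}
\title{Counting Cameral Curves of Any Genus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Vakil's recursion for the Severi degrees of the rational ruled surface
$\fn$ is the case $G=GL_a$ of a recursion valid for every reductive group
$G$ (Theorem \ref{recursion}). Curves on $\fn$ are replaced by cameral
curves over $\proj^1$, of any genus and with any orders of contact at
infinity. Each point condition is replaced by an arbitrary hypersurface of
a maximal torus, in general position. We solve the recursion by an integral
over the dominant part of a Newton polytope (Theorem \ref{integral}), which
contains both the floor diagram formula and Bernstein's theorem. We also
count the connected curves (Theorem \ref{connected}).
\end{abstract}
\maketitle
\pagestyle{plain}
\tableofcontents

\section{Introduction}

A curve on $\fn$ of degree $a$ over the base is a family of unordered
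$a$-tuples of points. It is therefore a rational map
$\proj^1\dashrightarrow T/W$, where $T$ is the diagonal torus of $GL_a$ and
$W$ is the symmetric group. Vakil \cite[Theorem 1.1]{V1} found a recursion
for the number of such curves of any genus that have prescribed contacts
with the negative section and pass through general points. Here we prove
such a recursion for every reductive group, with arbitrary hypersurfaces of
$T$ in place of the points (Theorem \ref{recursion}). We solve it in closed
form (Theorem \ref{integral}) and deduce the number of connected curves
(Theorem \ref{connected}). There is no restriction on the genus, the degree
or the orders of contact.

Vakil's theorem extends the formula of Caporaso and Harris for the plane
\cite{CH}. It has since been carried over to other rational surfaces
\cite{V2,SS}, and all toric surfaces are covered by Mikhalkin's tropical
formula \cite{M}. The recursion has been reproved tropically \cite{GM},
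solved by floor diagrams \cite{BM,FM}, written in Fock space \cite{CP}, and
refined \cite{GS}. From the present point of view these results concern
$GL_a$ in its standard representation. For a general group, the role of a
curve on a ruled surface is played by the cameral cover of Donagi
\cite{D,DG}. The torus-valued version used below occurs in multiplicative
Hitchin systems \cite{HM,FN}, and the analogues of Severi varieties are the
$\de$-strata familiar from Ng\^o's work \cite{N}. We know of no earlier
enumeration of these strata for a general group.

As in \cite{CH} and \cite{V1}, we remove one condition at a time and meet
two types of degeneration. We organize this as in the standard inductive
proof of Bernstein's theorem \cite{Be}: all conditions but one define a
curve, and the zeros of the last condition on this curve are counted by
finding its poles. There is no longer an ambient surface. Its normal sheaves
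are replaced by a vector bundle on $\proj^1$, and the deformation theory of
tacnodes by an explicit gluing. The local model in that gluing is an
equivariant form of the Chebyshev curves used by Shustin \cite{Sh}. The
proof does not use the case $G=GL_a$.

The base curve is always $\proj^1$, and each condition is imposed in its own
general fiber. We do not treat tangency to fibers, or covers with values in
the Lie algebra.

\subsection{Background}
The ground field is $\C$. Let $G$ be a connected reductive group. Let $T$ be
a maximal torus, with dimension $k$, Lie algebra $\ft$, cocharacter lattice
$\La$ and character lattice $\La^*$. Let $\Phi\supset\Phi^+$ be the roots
and positive roots, and $W$ the Weyl group. Only the root datum of $G$ will
matter. We write $z^v\in T$ for $z\in\C^*$, $v\in\La$, and $t^u\in\C^*$ for
$t\in T$, $u\in\La^*$. The reflection in a root $\ga$ is
$\si_\ga(t)=t\cdot(t^\ga)^{-\ga^\vee}$. Fix a $W$-invariant inner product on
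$\La_\R$.

A {\em cameral map} is a pair $(\Si,\ph)$. Here $\Si$ is a smooth projective
curve, possibly disconnected, with a $W$-action and an invariant finite map
$\pi:\Si\to\proj^1$ that is generically a $W$-torsor, and
$\ph:\Si\dashrightarrow T$ is an equivariant rational map. The induced map
$\proj^1\dashrightarrow T/W$ is always called $\psi$. At a point of $\Si$
with local parameter $\zeta$, there is a unique $v\in\La$ for which
$\zeta^v\ph$ is a regular map to $T$. We call it the {\em pole vector}.

A {\em datum} $\fD$ consists of $G$, an integer $\ka\ge0$, disjoint finite
sets $J_0$ and $J_1$, a $W$-orbit $O_j\subset\La$ for each
$j\in J_0\cup J_1$, and distinct points $x_j\in\proj^1$ for $j\in J_0$. The
orbit $\{0\}$ is allowed. The {\em Severi variety} $M(\fD)$ parametrizes
isomorphism classes of cameral maps, together with points $x_j\in\proj^1$
for $j\in J_1$, such that:
\begin{enumerate}
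\item[{\bf M1.}] All the $x_j$ are distinct, and $\pi$ is unramified over
them. The pole vectors over $x_j$ form the orbit $O_j$, and $\ph$ is regular
elsewhere.
\item[{\bf M2.}] There are exactly $2\ka$ branch points. Each ramification
point has stabilizer $\{1,\si_\ga\}$ for some root $\ga$, and $\ph^\ga-1$
has a simple zero there.
\item[{\bf M3.}] The value of $\ph$ at a general point has trivial
stabilizer in $W$.
\end{enumerate}
We call the $x_j$ the {\em poles}, {\em assigned} for $j\in J_0$ and {\em
unassigned} for $j\in J_1$. Poles and branch points are the {\em special
points}. Fixing $\ka$ amounts to fixing the genus of $\Si$. Proposition
\ref{bound} shows that more degenerate ramification occurs only in smaller
families.

On a given cover, $\ph$ consists of $k$ rational functions with finitely
many possible divisors, so $M(\fD)$ is separated and of finite type over a
Hurwitz space. By M3 its objects have no automorphisms and are determined by
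$\psi$ and the $x_j$. We give it the reduced structure. It will turn out to
be empty or smooth of pure dimension
$$
\Up:=k+\ka+|J_1|.
$$

For a polytope $P\subset\La^*_\R$ and $\om\in\La_\R$, put
$h_P(\om)=\max_{u\in P}\langle u,\om\rangle$, and let $P^\om$ be the face
where the maximum is attained. If $f$ is a Laurent polynomial with exponents
in $P$, then $f^\om$ is the sum of its terms with exponents in $P^\om$. When
$h_P$ is constant on an orbit $O$, we write $h_P(O)$ for its value.

Let $P$ be a $W$-invariant lattice polytope. A {\em condition with polytope
$P$} is an irreducible family $\cF$ of $W$-invariant Laurent polynomials
with exponents in $P$, such that for each $\om\in\La$ and $t\in T$ some
$f\in\cF$ has $f^\om(t)\ne0$. There are two main examples.
\begin{enumerate}
\item[(i)] Let $f_0$ be any reduced Laurent polynomial, with Newton polytope
$Q$. Take $f(t)=\prod_{w\in W}f_0(t_0\cdot wt)$ for $t_0\in T$, and
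$P=\sum_w wQ$. The equation $f(\psi(s))=0$ says that $\ph(\pi^{-1}s)$ meets
a given translate of the hypersurface $f_0=0$.
\item[(ii)] Let $0\ne\lambda\in\La^*$. Take
$f(t)=\prod_{u\in W\lambda}(t^u-y)$ for $y\in\C^*$, and
$P=\sum_{u\in W\lambda}[0,u]$. The equation $f(\psi(s))=0$ says that the
{\em spectral curve} $(\pi,\ph^\lambda)(\Si)$ passes through $(s,y)$.
\end{enumerate}

Given conditions $\cF_i$ with polytopes $P_i$, for $1\le i\le\Up$, choose
general $(s_i,f_i)\in\proj^1\times\cF_i$. The {\em Severi degree}
$N(\fD;P_1,\dots,P_\Up)$ is the number of solutions in $M(\fD)$ of
$$
f_1(\psi(s_1))=\dots=f_\Up(\psi(s_\Up))=0,
$$
counted with multiplicity. In example (i) it is the number of solutions
together with a choice of incidence point on $\Si$ over each $s_i$. In
example (ii) all multiplicities are one. We will see that $N$ depends
neither on the choice of conditions with the given polytopes nor on the
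assigned points. It is homogeneous of degree one in each $P_i$, and so
extends to rational polytopes. It is also unchanged when $P_i$ is translated
by a $W$-invariant vector.

For $j\in J_1$, let $\fD_j$ be obtained from $\fD$ by making the pole $x_j$
assigned. We allow a symbol $H_j$ as an argument of $N$: it means that this
argument is deleted and $\fD$ is replaced by $\fD_j$. A repeated $H_j$ gives
zero. Arguments of the form $P+\sum b_jH_j$ are expanded multilinearly.

Let $\om\in\La$ be primitive and dominant. Let $G_\om$ be the centralizer of
$\om$, divided by the image of $\om$. It has cocharacter lattice
$\La/\Z\om$, maximal torus $\bar T$, roots
$\Phi_\om=\{\ga:\langle\ga,\om\rangle=0\}$, and Weyl group
$W_\om=\operatorname{Stab}_W(\om)$. An {\em $\om$-splitting} of $\fD$
consists of
\begin{itemize}
\item a $W_\om$-orbit $O'_j\subset O_j$ for each $j\in J_0\cup J_1$;
\item an integer $0\le l\le\ka$ and, for each $j$ in a fixed set $L$ of $l$
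new indices, an orbit $O'_j=W_\om(-m_j\ga_j^\vee)$, where $m_j\ge1$ is an
integer and $\ga_j$ is a root with $\langle\ga_j,\om\rangle>0$.
\end{itemize}
The barycenters of all the $O'_j$ are required to sum to zero. A splitting
defines a datum $\fD'$ with group $G_\om$, integer $\ka-l$, index sets $J_0$
and $J_1\cup L$, and the images of the $O'_j$ as orbits. Its value of $\Up$
is one less than that of $\fD$. Put
$$
P'_i=P_i^\om+\sum_{j\in J_1\cup L}b_{ij}H_j,\qquad
b_{ij}=\begin{cases}
h_{P_i}(O_j)-h_{P_i^\om}(O'_j)&\text{if }j\in J_1,\\
-h_{P_i^\om}(O'_j)&\text{if }j\in L.
\end{cases}
$$
As an argument of $N(\fD';\cdot)$, the face $P_i^\om$ is moved into
$\om^\perp$ by a rational $W_\om$-invariant translation.

\begin{tm}\label{recursion}
If $\Up=0$ then $N(\fD)=1$. If $\Up>0$, then
\begin{align*}
N(\fD;P_1,\dots,P_\Up)={}&\sum_{j\in J_1}h_{P_1}(O_j)\,
N(\fD_j;P_2,\dots,P_\Up)\\
&+\sum h_{P_1}(\om)\,\frac{\prod_{j\in L}m_j}{l!}\,
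N(\fD';P'_2,\dots,P'_\Up).
\end{align*}
The second sum is over all primitive dominant $\om$ and all
$\om$-splittings, and has finitely many nonzero terms.
\end{tm}

For $G=GL_a$, with every $P_i$ the unit cube, this is Vakil's recursion
(Section \ref{typeA}).

A {\em diagram} for $\fD$ is a choice of $v_j\in O_j$ for all
$j\in J_0\cup J_1$, and of a sequence $(\ga_1,m_1),\dots,(\ga_\ka,m_\ka)$ in
$\Phi^+\times\Z_{>0}$, such that
$$
\sum_j v_j=\sum_{r=1}^{\ka}m_r\ga_r^\vee.
$$
There are finitely many diagrams. Let $P^+$ be the intersection of a
$W$-invariant polytope $P$ with the dominant chamber. With $du$ normalized
by $\La^*$, set
$$
\cI(\fD;P)=\frac1{\ka!}\sum_{\text{diagrams}}\int_{P^+}
\prod_{j\in J_1}\bigl(h_P(O_j)-\langle u,v_j\rangle\bigr)
\prod_{r=1}^\ka m_r^2\langle u,\ga_r^\vee\rangle\,du.
$$

\begin{tm}\label{integral}
For $t_i\ge0$, the function $\cI(\fD;t_1P_1+\dots+t_\Up P_\Up)$ is a
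homogeneous polynomial of degree $\Up$, and its coefficient of
$t_1\cdots t_\Up$ is $N(\fD;P_1,\dots,P_\Up)$. In particular
$$
N(\fD;P,\dots,P)=\Up!\;\cI(\fD;P).
$$
\end{tm}

Let $N_{\rm irr}$ count the solutions with $\Si$ connected. A subgroup
$W'\subset W$ generated by reflections defines a root datum on $\La$, with
roots $\{\ga:\si_\ga\in W'\}$. Let $N_{W'}$ be the sum of the Severi degrees
for this root datum over all choices of $W'$-orbits inside the $O_j$, the
other data being unchanged.

\begin{tm}\label{connected}
If $\mu$ is the M\"obius function of the poset of reflection subgroups of
$W$, then
$$
N_{\rm irr}(\fD;P_1,\dots,P_\Up)=\sum_{W'}\frac{\mu(W',W)}{[W:W']}\,N_{W'}.
$$
\end{tm}

In Section \ref{dims} we bound dimensions and construct charts on $M(\fD)$.
In Section \ref{limits} we find the limits of the cameral maps that satisfy
all conditions but the first. Their multiplicities are computed in Sections
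\ref{typeI} and \ref{typeII}, and the three theorems are proved in Section
\ref{formulas}.

\subsection{Examples}
First take curves of genus $0$ in the class $2S$ on $\mathbb F_2$, through
seven points. With the dictionary of Section \ref{typeA}, Theorem
\ref{integral} gives
$$
7!\int_{1\ge u_1\ge u_2\ge0}
\Bigl(\frac{u_1u_2^3}{3!}+4\,\frac{u_2^4}{4!}\Bigr)(u_1-u_2)\,du=6+4=10,
$$
in agreement with \cite[Table 1]{V1}.

Next let $G$ be of type $G_2$, with $\ga_1$ the short and $\ga_2$ the long
simple root, and put $u_i=\langle u,\ga_i^\vee\rangle$. Take a single pole,
assigned at $\infty$, whose orbit consists of the six short coroots. Ask the
spectral curve of a short root, a six-sheeted cover of $\proj^1$, to pass
through $\ka+2$ general points. Then $P^+$ is the triangle with vertices
$(0,0)$, $(2,0)$, $(0,1)$, and the theorems give:
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|c|}
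\hline
$\ka$ & total integrand & $N$ & $N_{\rm irr}$\\ \hline
3 & $\frac12u_1u_2^2$ & 4 & 4\\
2 & $6u_1u_2+u_2^2$ & 28 & 20\\
1 & $2u_1+4u_2$ & 16 & 0\\ \hline
\end{tabular}
\end{center}
The first two rows can be checked by elimination. In suitable coordinates
$(X,Y)$ on $T/W=\mathbb A^2$, the map $\psi$ is a pair of polynomials of
degrees $1$ and $2$, each condition is a parabola, and the long roots give
the branch curve $Y^2=4X^3$. Five conditions leave two conics in the two
coefficients of $X$, and these meet in $4$ points. Four conditions leave one
conic. On it, the function expressing tangency of the image of $\psi$ to
$Y^2=4X^3$ has poles of orders $6,6,4,4$, and hence $20$ zeros. The other
$8$ solutions come from $SL_3\subset G_2$.

Theorem \ref{integral} is related to several earlier formulas.
\begin{itemize}
\item For a torus with no poles it is Bernstein's theorem \cite{Be}. For a
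torus with poles it has the form of the extension of that theorem to toric
bundles \cite{HKM}.
\item For $GL_a$ and the cube, a diagram is a weighted graph on $a$ ordered
vertices, and the integral counts its markings. This is the floor diagram
formula of Brugall\'e and Mikhalkin \cite{BM}; see also \cite{FM}.
\item Integrals of products of coroots over $P^+$ also compute degrees of
group compactifications, by Kazarnovskii \cite{Ka} and Brion \cite{Br}. In
their formula each positive coroot appears exactly twice.
\end{itemize}

\section{Dimension counts}\label{dims}

Let $(\Si,\ph)$ be any cameral map. For $p\in\proj^1$, let $\de_p$ be the
codimension in $\ft$ of the space fixed by the stabilizer of a point over
$p$. Define vector bundles of rank $k$ on $\proj^1$ by
$$
\cE=(\pi_*\mathcal O_\Si\otimes\ft)^W\ \subset\
\cE^+=(\pi_*K_{\Si/\proj^1}\otimes\ft)^W.
$$
Thus a local section of $\cE^+$ is an equivariant meromorphic map
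$\nu$ to $\ft$ such that $\nu\,dx$ is holomorphic on $\Si$, where $x$ is a
local coordinate on $\proj^1$.

\begin{lm}\label{bundle}
The quotient $\cE^+/\cE$ has length $\de_p$ at $p$, and
$\deg\cE^+=\frac12\sum\de_p$. Any rank $k$ bundle containing $\cE^+$ as a
subsheaf is globally generated and has $H^1=0$.
\end{lm}
\begin{proof}
Write $x-p=\zeta^e$ and diagonalize the stabilizer on $\ft$. Then $\cE$ has
a local basis $\zeta^{a_i}\xi_i$, where the $\xi_i$ are eigenvectors and
$0\le a_i<e$. A basis of $\cE^+$ is obtained by replacing each nonzero $a_i$
by $a_i-e$, which gives the length. By duality for $\pi$ and the invariant
inner product, $\cE^+\cong\cE^\vee$, which gives the degree. Holomorphic
functions on $\Si$ are locally constant, so $H^0(\cE(-1))=0$. By Serre
duality $H^1(\cE^+(-1))=0$. This vanishing passes to any bundle of the same
rank containing $\cE^+$, and implies the last assertion.
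\end{proof}

\begin{pr}\label{bound}
Fix a finite set $\Ga\subset\proj^1$. Consider an irreducible algebraic
family of triples $(\Si,\ph,A)$, where $(\Si,\ph)$ is a cameral map,
$A\subset\proj^1\setminus\Ga$ is finite, and $\ph$ is regular away from
$\pi^{-1}(A\cup\Ga)$. For the general member put
$$
d=k+\tfrac12\sum_p\de_p+|A|.
$$
Then the pairs $(\psi,A)$ depend on at most $d$ parameters. If they depend
on exactly $d$, the general member has the following properties.
\begin{enumerate}
\item[(a)] The map $\pi$ is unramified over $A\cup\Ga$.
\item[(b)] At each ramification point, the stabilizer is generated by a
reflection and $d\ph\ne0$.
\item[(c)] Property M3 holds.
\end{enumerate}
\end{pr}
\begin{proof}
Shrink the base so that it is smooth, and so that the branch points and the
points of $A$ move holomorphically with constant coincidences, ramification
and pole vectors. Near $p$ put $\theta=\ph^{-1}d\ph/dx$. Then
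$(x-p)\theta\in\cE_p$, and $\theta\in\cE_p^+$ exactly when the pole vectors
over $p$ are zero. Let $A_0\subset A$ be the set of points where they are
zero, and $A_1\subset A_0$ the set where $\theta\in\cE_p$.

Define sheaves $\cN_0\subset\cN$ as follows. At points of $\Ga$ their stalks
are $\cE_p$ and $\cE_p^+$. Elsewhere they are $\cE_p+\C\theta$ and
$\cE_p^+ +\C\theta$. By Lemma \ref{bundle}, $\cN$ is globally generated and
$h^0(\cN)=d-|A_0|$.

A tangent vector to the base gives the derivative $\nu=\ph^{-1}\dot\ph$,
taken with $x$ fixed. Near a point $p$ moving with velocity $\dot p$, we
have $\ph=\zeta^{-v}\exp\eta(\zeta)$, with $\zeta^e=x-p$ and $\eta$
holomorphic in $\zeta$ and in the parameters. Hence
$\nu\equiv-\dot p\,\theta$ modulo $\cE_p$. It follows that
$\nu\in H^0(\cN_0)$, and that $\nu$ determines $\dot p$ for
$p\in A\setminus A_1$. The number of parameters is therefore at most
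$$
h^0(\cN_0)+|A_1|\le h^0(\cN)+|A_0|=d.
$$

Suppose that equality holds. Then $A_1=A_0$, and $\cN_0=\cN$ by global
generation. The length of $\cN/\cE$ at $p$ is $\de_p+1$ on $A\setminus A_0$
and $\de_p$ elsewhere. The length of $\cN_0/\cE$ is $0$ on $\Ga\cup A_1$ and
at most $1$ elsewhere. This gives (a). At a branch point it gives $\de_p=1$
and $\theta\notin\cE_p$, which is (b). Finally, $\nu$ ranges over all of
$H^0(\cN)$, so the values of $\ph$ at a general point fill an open subset of
$T$. This gives (c).
\end{proof}

\begin{pr}\label{smooth}
The variety $M=M(\fD)$ is empty or smooth of pure dimension $\Up$. The map
$(x_j)_{j\in J_1}:M\to(\proj^1)^{J_1}$ is a submersion. So is the locally
defined map to $T$ given by evaluating $\ph$ over a fixed non-special point.
\end{pr}
\begin{proof}
Fix $(\Si_0,\ph_0)\in M$, and a coordinate $x$ finite at its special points.
Choose small disjoint discs $\Delta_p$ centered at the special points. Let
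$U$ be the complement of the concentric closed discs of half the radius.
Over $U$, nearby covers are canonically identified with $\Si_0$. On $U$, and
on one chosen component over each disc, a nearby member of $M$ has the form
\begin{equation}\label{chart}
\ph=\begin{cases}
\ph_0\exp\xi&\text{over }U,\\
(x-x_j)^{-v}\exp\eta(x)&\text{near a pole},\\
t_p\exp\bigl(\eta^+(x)+\sqrt{x-p'}\,\eta^-(x)\ga^\vee\bigr)
&\text{near a branch point }p.
\end{cases}
\end{equation}
Here $\xi$ is a section of $\cE$, and $\eta,\eta^+,\eta^-$ take values in
$\ft$, $\ker\ga$, $\C$. The constant $t_p$ is the value of $\ph_0$ at the
ramification point, and $p'$ is the new branch point.

Regard $\xi,\eta,\eta^\pm$ as elements of Banach spaces of bounded
holomorphic sections, and the $p'$ and the unassigned $x_j$ as further
parameters. On each annulus $U\cap\Delta_p$, take the logarithm of the ratio
of the two expressions. This defines a holomorphic map $\Psi$, near the
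parameters of $\ph_0$, to the space of bounded sections of $\cE$ over the
annuli. Its zeros give members of $M$, which are distinct by M3. Conversely,
in a holomorphic family of members of $M$ through $(\Si_0,\ph_0)$ the
parameters vary holomorphically: they are found by taking logarithms and
even and odd parts. So the zero set of $\Psi$ is a neighborhood of our point
in $M$.

Differentiate with the $x_j$ held fixed. The variation of the third line of
\eqref{chart} is
$$
\dot\eta^++\Bigl(\sqrt{x-p}\,\dot\eta^-
-\frac{\dot p'\,\eta^-}{2\sqrt{x-p}}\Bigr)\ga^\vee .
$$
By M2 we have $\eta^-(p)\ne0$, so every bounded section of $\cE^+$ over
$\Delta_p$ occurs exactly once. The same is clear for the other two lines.
The derivative of $\Psi$ is thus the \v Cech differential of $\cE^+$ on
bounded cochains.

Since $H^1(\cE^+)=0$, a bounded section over the annuli is the difference of
a section over $U$ and a section over the discs. Each of these is bounded,
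because near its boundary the other one is. So the derivative is surjective.
Its kernel is $H^0(\cE^+)$, of dimension $k+\ka$. The implicit function
theorem and the global generation of $\cE^+$ give all the assertions.
\end{proof}

Fix a countable algebraically closed field $K\subset\C$ over which the
assigned poles and the $\cF_i$ are defined. By constructibility, we may
compute $N$ with $(s_i,f_i)_i$ a generic point of
$\prod(\proj^1\times\cF_i)$ over $K$, and we do so from now on.

\begin{lm}\label{incidence}
Let $Y$ be a variety, and for $i$ in some set of indices let
$R_i\subset Y\times\proj^1\times\cF_i$ be constructible, all defined over
$K$. Suppose that each fiber of $R_i\to Y$ has codimension at least $n_i$.
Then the set of $y$ with $(y,s_i,f_i)\in R_i$ for all these $i$ has
dimension at most $\dim Y-\sum n_i$.
\end{lm}
\begin{proof}
The fiber product of the $R_i$ over $Y$ has dimension at most
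$\dim Y+\sum(1+\dim\cF_i-n_i)$. Take its generic fiber over
$\prod(\proj^1\times\cF_i)$.
\end{proof}

Let $g_i=f_i(\psi(s_i))$, a rational function on $M$, and let $H_{ij}$ be
the smooth divisor $x_j=s_i$, for $j\in J_1$. The function $f_i(\psi(x))$
has a pole of order at most $h_{P_i}(O_j)$ at $x_j$, so
\begin{equation}\label{divisor}
Z_i:=\Div g_i+\sum_{j\in J_1}h_{P_i}(O_j)H_{ij}
\end{equation}
is effective. On $H_{ij}$ its local equation is $f_i^v(t)$, where $v$ is a
pole vector over $x_j$ and $t$ is the corresponding leading coefficient of
$\ph$.

Fix a member of $M$. By the definition of a condition, it lies on $Z_i$ for
$(s_i,f_i)$ in a set of codimension at least one. The codimension is at
least two if $s_i$ is also required to be special. By Lemma \ref{incidence},
divisors $Z_i$ or $H_{ij}$ with distinct indices $i$ meet properly.
Moreover, at the points of $Z_1\cap\dots\cap Z_\Up$ no $s_i$ is special, so
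$$
N=\deg(Z_1\cdots Z_\Up).
$$

In examples (i) and (ii), Kleiman's transversality theorem \cite{Kl}, applied
to the evaluation at chosen points over the $s_i$, shows that the solutions
are transverse for each choice of one factor from each $f_i$. In example
(ii), only one factor of $f_i$ vanishes at a solution. Indeed, by
Proposition \ref{smooth}, two different characters agree over $s_i$ only on
a subvariety of $M$ of smaller dimension, which general values of the $y$'s
avoid. This justifies the interpretations given in the introduction.

\section{Identifying Potential Limits}\label{limits}

Assume $\Up>0$, and let $B=Z_2\cdots Z_\Up$, an effective $1$-cycle on $M$.
A {\em place at infinity} is a point of the complete smooth model of a
component of $B$ that does not map to $M$. Each place is counted with the
multiplicity of its component.

Fix such a place. After a finite base change, we have a family
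$(\Si_\ep,\ph_\ep)$ over a punctured disc whose special points are
holomorphic in $\ep$. Let $A^*$ be the set of their limits. We may assume
that, away from $A^*$, the covers extend to $\ep=0$ as unramified covers.
There the functions $\ph_\ep^u$ have zeros and poles only along $\ep=0$. So
each component of the limiting cover has a vector $\om_0\in\La$ such that
$\ep^{\om_0}\ph_\ep$ converges, locally uniformly away from $A^*$, to a
rational map $\ph_0$ with values in $T$. The vectors $\om_0$ of the various
components form a $W$-orbit.

These limits are defined over the algebraic closure of
$K(s_i,f_i:i\ge2)$, over which $(s_1,f_1)$ is generic. Hence
\begin{equation}\label{first}
s_1\notin A^*,\quad\text{and}\quad
f_1^{\om_0}\circ\ph_0\text{ does not vanish over }s_1.
\end{equation}
In particular, if $\om_0=0$ then $g_1$ has neither a zero nor a pole at the
place.

If $\om_0\ne0$, we say that the place has {\em Type II}. Choose $\om_0$
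dominant, and let $\om$ be the primitive vector on its ray. The components
with vector $\om_0$ complete to a $W_\om$-cover $\Si'$. The map
$\ph_0:\Si'\dashrightarrow T$ is $W_\om$-equivariant, and its projection
$\bar\ph_0$ to $\bar T$ is a cameral map for $G_\om$.

We need a normal form near two colliding branch points. Let $R$ be the
double cover of a disc branched at $x_*\pm2\sqrt q$, where $q\ne0$:
\begin{equation}\label{annulus}
z+z'=x-x_*,\qquad zz'=q.
\end{equation}
It is an annulus with coordinate $z$, and its involution exchanges $z$ and
$z'$.

\begin{lm}\label{neck}
The holomorphic maps $\ph:R\to T$ that intertwine the involution with
$\si_\ga$, and have $\ph^\ga=1$ at both ramification points, are exactly
\begin{equation}\label{neckform}
\ph=z^{m\ga^\vee}\exp\bigl(\eta^+(x)+(c+(z-z')\eta^-(x))\ga^\vee\bigr),
\end{equation}
where $m\in\Z$ and $c\in\C$ satisfy $q^me^{2c}=1$, and $\eta^+,\eta^-$ are
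holomorphic on the disc with values in $\ker\ga$ and $\C$.
\end{lm}
\begin{proof}
Write $\ph=z^v\exp(\lambda^++\lambda^-\ga^\vee)$, with $\lambda^+$ valued in
$\ker\ga$. Equivariance gives $\si_\ga v=-v$, and shows that
$\lambda^+(z)-\lambda^+(z')$ and $\lambda^-(z)+\lambda^-(z')$ are constant.
The first constant is zero, being odd under the involution. Call the second
$2c$. This gives the stated form of the exponent.

At the ramification points $z=z'=\pm\sqrt q$ we get
$z^{\langle\ga,v\rangle}e^{2c}=1$. As this holds for both signs,
$\langle\ga,v\rangle=2m$ is even. Hence $v=m\ga^\vee$ and $q^me^{2c}=1$.
Conversely, under this equation \eqref{neckform} has $\ph^\ga=1$ at $z=z'$,
and $\ph(z')/\ph(z)=(\ph(z)^\ga)^{-\ga^\vee}$.
\end{proof}

\begin{tm}\label{list}
At a Type II place, each point of $A^*$ is the limit of a single pole, of a
single branch point, or of exactly two branch points and no pole. Call the
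points of the last kind {\em necks}. When the necks are ordered and marked
as new poles, $(\Si',\bar\ph_0)$ is a point of $M(\fD')$, for the
$\om$-splitting given by the pole vectors of $\ph_0$.
\end{tm}
\begin{proof}
Let $\Ga$ be the set of assigned poles. Let $r_p$ and $n_p$ be the numbers
of branch points and of unassigned poles that tend to $p$. Let $A$ be the
set of $p\notin\Ga$ such that $n_p>0$ or $\ph_0$ has a nonzero pole vector
over $p$. Computing $\de_p$ on $\Si'$, we claim that
\begin{equation}\label{budget}
\tfrac12\de_p+1_A(p)\le\tfrac12r_p+n_p .
\end{equation}
The monodromy $w$ around $p$ is a product of $r_p$ reflections. It fixes
$\om$, so $\de_p$ is the same for $T$ and $\bar T$. Let $V\subset\La_\R$ be
the span of the coroots of these reflections. Then $w$ fixes $V^\perp$, so
$\de_p\le r_p$. This proves \eqref{budget} unless $p\in A$ and $n_p=0$.

In that case let $v\ne0$ be the pole vector, which is fixed by $w$. If a
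character $u$ vanishes on $V$, then $\ph_\ep^u$ descends to a nowhere
vanishing holomorphic function on a disc around $p$. Its winding number is
zero, so $\langle u,v\rangle=0$. Thus $v\in V$, and $\de_p<r_p$. Since
$(-1)^{\de_p}=\det w=(-1)^{r_p}$, we get $\de_p\le r_p-2$. This proves the
claim.

Summing \eqref{budget} shows that the triple $(\Si',\bar\ph_0,A)$ has
$d\le\Up-1$ in Proposition \ref{bound}. On the other hand, for each $i\ge2$,
\begin{equation}\label{weak}
s_i\in A,\quad\text{or}\quad f_i^\om\circ\ph_0\text{ vanishes over }s_i.
\end{equation}
Indeed, if $s_i\notin A$ then $\ep^{h_{P_i}(\om_0)}f_i(\psi_\ep(x))$ is
holomorphic on a fixed disc around $s_i$, and vanishes at $s_i$. It
converges to $f_i^\om\circ\ph_0$ on the boundary, and hence on the disc.

Condition \eqref{weak} depends only on $A$ and on the induced map to
$\bar T/W_\om$. For each such pair it has codimension at least one in
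$(s_i,f_i)$. All triples, for all $\om$, lie in countably many families
defined over $K$. By Proposition \ref{bound} and Lemma \ref{incidence}, our
triple cannot have $d<\Up-1$. Nor can it lie in a family with $d=\Up-1$ on
which one of (a), (b), (c) fails. So these three properties hold, and
\eqref{budget} is an equality at every $p$.

At $p\in\Ga$ this gives $r_p=n_p=0$. At $p\in A$ it gives $(r_p,n_p)=(0,1)$
or $(2,0)$. At any other $p\in A^*$ it gives $(1,0)$. This is the first
assertion.

Near a single pole, the pole vector is preserved in the limit, as it is a
winding number. Near a single branch point, the reflection $\si_\ga$ lies in
$W_\om$. In both cases the maximum principle shows that the parameters in
\eqref{chart} of $\ep^{\om_0}\ph_\ep$ converge to those of $\ph_0$. In
particular $\ph_0^\ga=1$ at a ramification point, which with (b) gives M2.

At a neck the two reflections have trivial product, so they are equal, say
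to $\si_\ga$. Choose a sheet of $\Si'$ there, and let $z$ be the root of
\eqref{annulus} that is close to $x-x_*$ on this sheet. By Lemma \ref{neck},
$\ep^{\om_0}\ph_\ep$ has the form \eqref{neckform}, with
\begin{equation}\label{neckeq}
q^me^{2c}=\ep^{\langle\ga,\om_0\rangle}.
\end{equation}
The pole vector of $\ph_0$ is $-m\ga^\vee\ne0$, and we choose the sign of
$\ga$ so that $m>0$. With a suitable choice of logarithm, $\eta^+$ and
$\lambda^-=c+(z-z')\eta^-$ converge on a fixed circle around $p$. Since
$$
c=\frac1{2\pi i}\oint\frac{\lambda^-\,dx}{z-z'},
$$
the constant $c$ converges. Then $\eta^+$ and $\eta^-$ converge on the disc.
As $q\to0$, equation \eqref{neckeq} forces $\langle\ga,\om\rangle>0$.

Finally, for each $W_\om$-invariant character $u$, the function $\ph_0^u$ is
a rational function on $\proj^1$. Its divisor has degree zero, which is the
barycenter condition.
\end{proof}

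\section{Multiplicity for Type I Limits}\label{typeI}

The {\em Type I} points of $B$ are those at which an unassigned pole reaches
$s_1$. They lie in $M$ itself.

\begin{pr}\label{multI}
We have
$$
N(\fD;P_1,\dots,P_\Up)=\sum_{j\in J_1}h_{P_1}(O_j)N(\fD_j;P_2,\dots,P_\Up)
-\sum_{\text{\rm Type II places}}\ord g_1.
$$
\end{pr}
\begin{proof}
On each completed component of $B$, the divisor of $g_1$ has degree zero. By
\eqref{first}, the only places at infinity that contribute are those of Type
II. By \eqref{divisor}, the points of $M$ contribute
$\deg(Z_1\cdot B)-\sum_jh_{P_1}(O_j)\deg(H_{1j}\cdot B)$. By Proposition
\ref{smooth}, the divisor $H_{1j}$ is $M(\fD_j)$, with $x_j$ assigned at
$s_1$. The divisors $Z_2,\dots,Z_\Up$ restrict to the corresponding divisors
on it, and their data are generic over $K(s_1)$. So $\deg(H_{1j}\cdot B)$ is
the Severi degree in the statement.
\end{proof}

\section{Multiplicity for Type II Limits}\label{typeII}

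Fix $\om$, an $\om$-splitting, and a point $y_0=(\Si',\bar\ph_0)$ of
$M'=M(\fD')$. We describe all members of $M$ close to this limit.

\subsection{Smoothing the necks}

\begin{lm}\label{lift}
The map $\bar\ph_0$ has an equivariant lift $\ph_0:\Si'\dashrightarrow T$
that has pole vectors $O'_j$ over the $x_j$ and is regular elsewhere. It is
unique up to a constant factor $z^\om$.
\end{lm}
\begin{proof}
Pull back the $\C^*$-torsor $T\to\bar T$ to the complement of the poles in
$\Si'$. At a ramification point, $\si_\ga$ acts trivially on the fiber,
because $t^\ga=1$ there. The torsor therefore descends to the complement of
the poles in $\proj^1$, and a rational section gives an equivariant rational
lift.

Near each $p$, this lift differs from one of the required kind by a factor
$(x-p)^{a_p\om}$, with $a_p\in\Z$. Apply a $W_\om$-invariant character that
is nonzero on $\om$. The barycenter condition gives $\sum a_p=0$. So the
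$a_p$ are the orders of a rational function on $\proj^1$, unique up to a
scalar, and we use it to correct the lift.
\end{proof}

Apply the construction in the proof of Proposition \ref{smooth} to $\ph_0$,
with torus $T$ and group $W_\om$. Take the discs so small that each $s_i$ is
either a center or outside their closures, and take $x$ finite at the $s_i$.
Make one change. At a new pole $x_j$, $j\in L$, choose a sheet with pole
vector $-m_j\ga_j^\vee$, and use the expression \eqref{neckform} with
$x_*=x_j$. Its parameters $x_j,q_j,c_j,\eta^\pm$ are for the moment {\em
free}. On the annulus $U\cap\Delta_p$, the root $z$ close to $x-x_j$ is
holomorphic in $q_j$ near $0$, so $\Psi$ is still holomorphic.

For $q_j=0$ the new expression is the second line of \eqref{chart}, with
$$
\eta=\eta^++(c_j+(x-x_j)\eta^-)\ga_j^\vee .
$$
This is an isomorphism of parameter spaces. Hence the derivative of $\Psi$
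is surjective even with the $q_j$ held fixed. The zero set of $\Psi$ is a
manifold of dimension $\Up+l$, on which $q=(q_j)_{j\in L}$ is a submersion.

Choose $o\in\Si'$ over $U$ such that $\bar\ph_0(o)$ has trivial stabilizer
in $W_\om$. Choose $\chi\in\La^*$ with $\langle\chi,\om\rangle=1$, and
impose
\begin{equation}\label{slice}
\ph(o)^\chi=\ph_0(o)^\chi .
\end{equation}
This equation is transverse with $q$ held fixed, because the constant $\om$
is a section of $\cE^+$. We obtain a manifold $\tilde Y$ of dimension
$\Up-1+l$ on which $q$ is a submersion. Let $Y=q^{-1}(0)$. By Lemma
\ref{lift}, projection to $\bar T$ is an injective holomorphic map
$Y\to M'$. The dimensions agree, so it identifies $Y$ with a neighborhood of
$y_0$.

Near $(y_0,0)$, define $\cU\subset\tilde Y\times\C$, with last coordinate
$\tau$, by
\begin{equation}\label{smoothing}
q_j^{m_j}e^{2c_j}=\tau^{\langle\ga_j,\om\rangle}\qquad(j\in L).
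\end{equation}

\begin{pr}\label{boundary}
The germ $\cU$ is a complete intersection of pure dimension $\Up$, and
$$
\Div\tau=\Bigl(\prod_{j\in L}m_j\Bigr)[Y]
$$
on $\cU$. The rule $(\ph,\tau)\mapsto\tau^{-\om}\ph$ defines an open
embedding of $\cU\setminus\{\tau=0\}$ in $M$. Every Type II place with limit
$y_0$, for this splitting, lifts to an arc in $\cU$ tending to $(y_0,0)$.
\end{pr}
\begin{proof}
The subspace $\tau=0$ is defined in $\tilde Y$ by the equations
$q_j^{m_j}=0$. This proves the first sentence. Where $\tau\ne0$, the
Jacobian of the logarithms of \eqref{smoothing} with respect to the
$\log q_j$ is close to the diagonal matrix $(m_j)$. So $\cU$ is smooth
there.

Given a point with $\tau\ne0$, induce the cover from $W_\om$ to $W$ over $U$
and over the old discs. Over the disc of $j\in L$, take the $W$-cover
induced from the double cover \eqref{annulus} with group
$\{1,\si_{\ga_j}\}$. These pieces glue along the chosen sheets, and the
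result has $2(\ka-l)+2l$ branch points. By Lemma \ref{neck},
\eqref{smoothing} is exactly what is needed for $\tau^{-\om}\ph$ to be
equivariant, with its $\ga_j$-value equal to $1$ at the new ramification
points. There the $\ga_j^\vee$-component of $\ph^{-1}d\ph/dz$ is
$m_j/z+2\eta^-$, which is nonzero for small $q_j$. So M1 and M2 hold.

Suppose $\tau^{-\om}\ph(o)=w(\tau'^{-\om}\ph'(o))$ for two points of $\cU$
and some $w\in W$. Then $\om\log|\tau|-w\om\log|\tau'|$ is bounded while
$\tau$ and $\tau'$ are small, so $w\in W_\om$. Projecting to $\bar T$ gives
$w=1$, by the choice of $o$. Then \eqref{slice} gives $\tau=\tau'$. Applied
to one point, this proves M3. Applied to two points with the same image, it
shows that $\tau=\tau'$ and that $\ph=\ph'$ near $o$. Their special points
also agree, and hence so do all their parameters. We thus have an injective
holomorphic map between manifolds of dimension $\Up$, which is an open
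embedding.

Along a Type II place with limit $y_0$, define $\tau(\ep)$ by requiring
$\tau^\om\ph_\ep$ to satisfy \eqref{slice}. Then $\tau\to0$. The convergence
of all the other parameters was shown in the proof of Theorem \ref{list}.
\end{proof}

\subsection{Calculating the multiplicity}
The polynomial $f_i^\om$ defines a divisor on $\bar T$. To express it as a
condition, put $n=|W_\om|$ and $u_i=\sum_{w\in W_\om}wu$, for a vertex $u$
of $P_i^\om$. The polynomials $(f^\om)^nt^{-u_i}$, for $f\in\cF_i$, form a
condition for $G_\om$ with polytope $nP_i^\om-u_i$. Let $nZ'_i$ be its
divisor \eqref{divisor} on $M'$, and let $H'_{ij}\subset M'$ be the divisor
$x_j=s_i$. On $Y$, an equation of $Z'_i$ is the value at $x=s_i$ of
$$
f_i^\om(\ph(x))\prod_{j\in J_1\cup L}(x-x_j)^{h_{P_i^\om}(O'_j)}.
$$
Put $Z''_i=Z'_i+\sum_jb_{ij}H'_{ij}$.

Comparing $u$ with $\si_\ga u$ shows that, for any $W$-invariant polytope
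$P$ and any $\om\in\La_\R$,
\begin{equation}\label{sign}
u\in P^\om\ \text{ and }\ \langle\ga,\om\rangle>0
\quad\Longrightarrow\quad\langle u,\ga^\vee\rangle\ge0 .
\end{equation}
Thus $b_{ij}\ge0$ for $j\in L$, and the same is clear for $j\in J_1$. So the
$Z''_i$ are effective. By Section \ref{dims}, the divisors
$Z''_2,\dots,Z''_\Up$ meet in finitely many points.

\begin{pr}\label{multII}
The sum of $-\ord g_1$ over the Type II places with limit $y_0$ is
$$
h_{P_1}(\om)\Bigl(\prod_{j\in L}m_j\Bigr)\,(Z''_2\cdots Z''_\Up)_{y_0}.
$$
\end{pr}
\begin{proof}
For finite $x\in U$, the expression
$$
\tau^{h_{P_i}(\om)}f_i(\tau^{-\om}\ph(x))\prod_{j\in J_1}(x-x_j)^{h_{P_i}(O_j)}
$$
is holomorphic on $\cU$, including along $\tau=0$. For $\tau\ne0$ it extends
holomorphically in $x$ across every disc except those of the assigned poles.
Let $\hat g_i$ be its value at $s_i$. When $s_i$ is the center of a disc, we
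define this value by Cauchy's integral. Then $\hat g_i$ is holomorphic on
$\cU$, and it is an equation of $Z_i$ where $\tau\ne0$. On $Y$ the
expression becomes
$f_i^\om(\ph(x))\prod_{j\in J_1}(x-x_j)^{h_{P_i}(O_j)}$. By the definition
of $b_{ij}$, the restriction $\hat g_i|_Y$ is therefore an equation of
$Z''_i$.

Consequently $\hat g_2=\dots=\hat g_\Up=0$ defines a germ of a curve,
possibly empty, with no component in $\tau=0$. Away from $\tau=0$ it is $B$.
Each of its punctured branches embeds in $B$ and leaves every compact subset
of $M$, so it is a punctured neighborhood of a place. By Proposition
\ref{boundary}, these are exactly the places with limit $y_0$. Compute the
intersection multiplicity of $\tau,\hat g_2,\dots,\hat g_\Up$ on $\cU$, once
with $\tau$ last and once with $\tau$ first. This gives
$$
\sum\ord\tau=\Bigl(\prod_{j\in L}m_j\Bigr)(Z''_2\cdots Z''_\Up)_{y_0}.
$$
By \eqref{first}, $-\ord g_1=h_{P_1}(\om)\ord\tau$ at each of these places.
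\end{proof}

\section{The Recursive Formulas}\label{formulas}

We prove Theorems \ref{recursion} and \ref{integral} together, by induction
on $\Up$. If $\Up=0$, then $G$ is trivial, $M$ is a point, and $N=\cI=1$.

Let $\Up>0$. By induction, the Severi degrees of smaller data are given by
Theorem \ref{integral}. In particular they depend only on the polytopes, are
homogeneous in each of them, and are unchanged by invariant translations.
Expanding the product of the $Z''_i$, and using Proposition \ref{smooth} for
the factors $H'_{ij}$, gives
$$
\deg(Z''_2\cdots Z''_\Up)=N(\fD';P'_2,\dots,P'_\Up).
$$
By Theorem \ref{list}, a Type II place with $l$ necks determines $\om$, and
determines exactly $l!$ pairs consisting of a splitting and a point of
$M(\fD')$. Propositions \ref{multI} and \ref{multII} now give the formula of
Theorem \ref{recursion}. The sum is finite because $B$ has finitely many
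places at infinity.

\subsection{Theorem \ref{recursion} as the derivative of an integral}
To complete the induction, we show that the coefficients of $\cI$ satisfy
the same recursion.

\begin{lm}\label{additive}
For $W$-invariant polytopes, $(P+Q)^+=P^++Q^+$.
\end{lm}
\begin{proof}
Given $\xi\in\La_\R$, let $\om$ be the nearest point of the dominant cone.
Then $\om-\xi$ is a nonnegative combination of simple coroots $\ga^\vee$
with $\langle\ga,\om\rangle=0$. So
$\langle u,\xi\rangle\le\langle u,\om\rangle\le h_P(\om)$ for $u\in P^+$.
A $W_\om$-invariant point of $P^\om$ is dominant by \eqref{sign}, and gives
equality. Hence $h_{P^+}(\xi)=h_P(\om)$, which is additive in $P$.
\end{proof}

The integral of a polynomial over a Minkowski combination $\sum t_iQ_i$ of
polytopes is a polynomial in the $t_i\ge0$ \cite{PK}. With Lemma
\ref{additive}, this shows that $\cI$ is a polynomial. It is homogeneous of
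degree $\Up$ by rescaling $u$.

Add an auxiliary $W$-invariant lattice polytope $P_0$ of dimension $k$. Put
$P=\sum_{i=0}^\Up t_iP_i$, with all $t_i>0$. By \eqref{sign}, the facets of
$P^+$ not lying in walls come from the facets $P^\om$ of $P$ with $\om$
dominant. Each is the part $(P^\om)^+$ of $P^\om$ that is dominant for
$\Phi_\om$. When $t_1$ varies, the walls stay fixed, and the equation of
$P^\om$ moves at rate $h_{P_1}(\om)$. Writing $\cI(\fD;P)=\int_{P^+}\Theta$,
we obtain
\begin{equation}\label{derivative}
\frac{\partial}{\partial t_1}\cI(\fD;P)
=\sum_{j\in J_1}h_{P_1}(O_j)\,\cI(\fD_j;P)
+\sum_\om h_{P_1}(\om)\int_{(P^\om)^+}\Theta .
\end{equation}
Here $\om$ is primitive and dominant, and the last measure is normalized by
$\om^\perp\cap\La^*$. The last integral is zero if $P^\om$ is not a facet.

Fix $\om$. In each diagram, single out the $l$ pairs $(\ga_r,m_r)$ with
$\langle\ga_r,\om\rangle>0$, and regard their vectors $-m_r\ga_r^\vee$ as
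new pole vectors $v_j$, $j\in L$. This produces an $\om$-splitting and a
diagram for $\fD'$.

Conversely, take a splitting and a diagram for $\fD'$. Its vectors lift
uniquely to the $O'_j$, because the inner product with $\om$ is constant on
each orbit. The defining equation of a diagram then holds modulo $\om$, and
the barycenter condition makes it hold exactly. So each such pair arises
$\binom\ka l$ times, which turns the factor $1/\ka!$ into
$1/(l!\,(\ka-l)!)$.

Put $b_j=\sum_it_ib_{ij}$ and
$\ell_j(u)=h_{P^\om}(O'_j)-\langle u,v_j\rangle$. On $P^\om$, the factor of
$\Theta$ belonging to $j\in J_1$ is $\ell_j+b_j$. The factor belonging to
$j\in L$ is
$$
m_j^2\langle u,\ga_j^\vee\rangle=m_j(\ell_j+b_j).
$$
Moreover, $\ell_j$ is the factor belonging to $j$ in $\cI(\fD';P^\om)$. For
$J\subset J_1\cup L$, let $\fD'_J$ be obtained by making the poles in $J$
assigned. Then
$$
\int_{(P^\om)^+}\Theta=\sum_{\om\text{-splittings}}
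\frac{\prod_{j\in L}m_j}{l!}
\sum_{J\subset J_1\cup L}\Bigl(\prod_{j\in J}b_j\Bigr)\cI(\fD'_J;P^\om).
$$
By induction, the coefficient of $t_2\cdots t_\Up$ in the inner sum is
$N(\fD';P'_2,\dots,P'_\Up)$. Taking this coefficient in \eqref{derivative},
we find that the coefficient of $t_1\cdots t_\Up$ in $\cI(\fD;P)$ is the
right side of Theorem \ref{recursion}. This completes the proof of Theorems
\ref{recursion} and \ref{integral}. \qed

\subsection{Connected curves}
Choose a point of $\Si$ over a fixed non-special point of $\proj^1$. There
are $|W|$ choices, pairwise non-isomorphic by M3. The component through the
chosen point has a stabilizer $W'$ generated by the local monodromies, which
are reflections. It is a connected pointed cameral map for $W'$, and
$(\Si,\ph)$ is induced from it.

Conversely, induction from $W'$ to $W$ preserves M1 and M2. By the last
assertion of Proposition \ref{smooth}, it preserves M3 outside a subvariety
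of smaller dimension, which the solutions avoid by Lemma \ref{incidence}.
The two constructions are inverse in families, so they preserve
multiplicities. The same applies with any reflection subgroup in place of
$W$, and hence
$$
|W''|\,N_{W''}=\sum_{W'\subset W''}|W'|\,N_{W',{\rm irr}} .
$$
M\"obius inversion gives Theorem \ref{connected}. \qed

\section{Theorem \ref{recursion} for $GL_a$ counts curves on $\fn$}
\label{typeA}

We use the notation of \cite{V1}. Thus $E$ is a section with $E^2=-n$, $F$
is a fiber, and $S\in|E+nF|$ is a section disjoint from $E$. The number
$N^{D,g}(\al,\be)$ counts reduced curves of class $D$ and geometric genus
$g$ through general points, with $\al_i$ assigned and $\be_i$ unassigned
contacts of order $i$ with $E$. For such a sequence, $|\be|=\sum\be_i$,
$I\be=\sum i\be_i$, $I^\be=\prod i^{\be_i}$ and $\be!=\prod\be_i!$. Let
$N_0^{D,g}(\al,\be)$ count those curves that contain no fiber. The empty
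curve has genus $1$.

Let $D=aS+bF$ with $a\ge1$ and $I\al+I\be=b$. Let $y$ be a function on $\fn$
with divisor $S-E-nF_\infty$, where the fiber $F_\infty$ contains no
assigned contact. A cameral map for $GL_a$ is the same as a degree $a$ cover
of $\proj^1$ with a rational function $y$ that is nonzero on each component.
Write $\epsilon_1,\dots,\epsilon_a$ for the basis of $\La$. Take
$\ka=a+g-1$, and the following poles:
\begin{itemize}
\item $\al_i$ assigned and $\be_i$ unassigned poles with orbit
$W(i\epsilon_1)$;
\item $an+b$ unassigned poles with orbit $W(-\epsilon_1)$;
\item a pole assigned at $\infty$ with vector
$n(\epsilon_1+\dots+\epsilon_a)$.
\end{itemize}
Then $\Up=(n+2)a+b+|\be|+g-1$, the dimension found in \cite{V1}.

A member of $M(\fD)$ gives a reduced curve of the required kind. Conversely,
Proposition \ref{bound} and Lemma \ref{incidence} show that a curve without
fiber components that satisfies $\Up$ general conditions comes from
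$M(\fD)$. Indeed, a tangency with $S$, or a coincidence among the poles,
lowers $|A|$. For point conditions, a component equal to $S$ is excluded
too, since removing it lowers $d$ by $n+1$. Thus $N/(\be!\,(an+b)!)$ counts
these curves, with no component in the toric boundary, for {\em any}
conditions on the $a$ points in the chosen fibers. For instance, one may
prescribe the ratio of two values of $y$.

Passing through a point is example (ii), with $P=[0,1]^a$. The only dominant
facet normal with $h_P(\om)\ne0$ is $\om=\epsilon_1$, and then
$G_\om=GL_{a-1}$. The terms of Theorem \ref{recursion} are read off as
follows.
\begin{itemize}
\item A new pole becomes an unassigned contact of order $m_j$. It has weight
$m_j$, and $b_{ij}=0$.
\item A pole on the first sheet has zero orbit for $G_\om$. If it is
unassigned, it contributes only through the terms $b_{ij}H_j$. Here
$b_{ij}=0$ for a contact with $E$, and $b_{ij}=1$ for a point of $S$.
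\item All other $b_{ij}$ are zero.
\end{itemize}
Let $r$ be the number of points of $S$ on the first sheet. Dividing by the
labelings, and writing $e_i$ for the unit sequences, we get
\begin{align*}
N_0^{D,g}(\al,\be)={}&\sum_{\be_i>0}i\,N_0^{D,g}(\al+e_i,\be-e_i)\\
&+\sum\binom{\Up-1}{r}I^{\be'-\be}\binom\al{\al'}\binom{\be'}\be
N_0^{D-E-rF,g'}(\al',\be'),
\end{align*}
where $r\ge0$, $\al'\le\al$, $\be'\ge\be$, $g-g'=|\be'-\be|-1$ and
$I\al'+I\be'=(D-E-rF)\cdot E$.

It remains to restore the fiber components. In formal variables, put
$$
\cG=\sum N^{D,g}(\al,\be)\,v^Dw^{g-1}\frac{x^\al}{\al!}\,y^\be\frac{z^\Up}{\Up!},
$$
and define $\cG_0$ likewise from $N_0$. The last recursion reads
$$
\frac{\partial\cG_0}{\partial z}
=\Bigl(\sum_i iy_i\frac\partial{\partial x_i}
+e^{zv^F}\,\frac{v^E}{w}\,e^{\sum_i(x_i+iw\,\partial/\partial y_i)}\Bigr)\cG_0,
$$
where only monomials with $I\al+I\be=D\cdot E$ are kept. A fiber component
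passes either through an assigned simple contact or through one of the
general points, so $\cG=\exp\bigl(v^F(x_1+zy_1)/w\bigr)\cG_0$. It follows
that $\cG$ satisfies the same equation without the factor $e^{zv^F}$. That
equation is the form of \cite[Theorem 1.1]{V1} given in
\cite[Section 6.1]{V1}.

\begin{thebibliography}{HKM}
\bibitem[Be]{Be} D. Bernstein, {\em The number of roots of a system of
equations}, Funct. Anal. Appl. 9 (1975).
\bibitem[Br]{Br} M. Brion, {\em Groupe de Picard et nombres
caract\'eristiques des vari\'et\'es sph\'eriques}, Duke Math. J. 58 (1989).
\bibitem[BM]{BM} E. Brugall\'e and G. Mikhalkin, {\em Floor decompositions
of tropical curves: the planar case}, Proceedings of the G\"okova
Geometry-Topology Conference 2008.
\bibitem[CH]{CH} L. Caporaso and J. Harris, {\em Counting plane curves of
any genus}, Invent. Math. 131 (1998).
\bibitem[CP]{CP} Y. Cooper and R. Pandharipande, {\em A Fock space approach
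to Severi degrees}, Proc. London Math. Soc. 114 (2017).
\bibitem[D]{D} R. Donagi, {\em Spectral covers}, in Current Topics in
Complex Algebraic Geometry, MSRI Publ. 28 (1995).
\bibitem[DG]{DG} R. Donagi and D. Gaitsgory, {\em The gerbe of Higgs
bundles}, Transform. Groups 7 (2002).
\bibitem[FM]{FM} S. Fomin and G. Mikhalkin, {\em Labeled floor diagrams for
plane curves}, J. Eur. Math. Soc. 12 (2010).
\bibitem[FN]{FN} E. Frenkel and B. C. Ng\^o, {\em Geometrization of trace
formulas}, Bull. Math. Sci. 1 (2011).
\bibitem[GM]{GM} A. Gathmann and H. Markwig, {\em The Caporaso--Harris
formula and plane relative Gromov--Witten invariants in tropical geometry},
Math. Ann. 338 (2007).
\bibitem[GS]{GS} L. G\"ottsche and V. Shende, {\em Refined curve counting on
complex surfaces}, Geom. Topol. 18 (2014).
\bibitem[HKM]{HKM} J. Hofscheier, A. Khovanskii and L. Monin, {\em
Cohomology rings of toric bundles and the ring of conditions}, Arnold Math.
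J. 10 (2024).
\bibitem[HM]{HM} J. Hurtubise and E. Markman, {\em Elliptic Sklyanin
integrable systems for arbitrary reductive groups}, Adv. Theor. Math. Phys.
6 (2002).
\bibitem[Ka]{Ka} B. Kazarnovskii, {\em Newton polyhedra and the Bezout
formula for matrix-valued functions of finite-dimensional representations},
Funct. Anal. Appl. 21 (1987).
\bibitem[Kl]{Kl} S. Kleiman, {\em The transversality of a general
translate}, Compositio Math. 28 (1974).
\bibitem[M]{M} G. Mikhalkin, {\em Enumerative tropical algebraic geometry in
$\R^2$}, J. Amer. Math. Soc. 18 (2005).
\bibitem[N]{N} B. C. Ng\^o, {\em Le lemme fondamental pour les alg\`ebres de
Lie}, Publ. Math. IH\'ES 111 (2010).
\bibitem[PK]{PK} A. Pukhlikov and A. Khovanskii, {\em Finitely additive
measures of virtual polytopes}, St. Petersburg Math. J. 4 (1993).
\bibitem[SS]{SS} M. Shoval and E. Shustin, {\em On Gromov--Witten invariants
of del Pezzo surfaces}, Internat. J. Math. 24 (2013).
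\bibitem[Sh]{Sh} E. Shustin, {\em A tropical approach to enumerative
geometry}, St. Petersburg Math. J. 17 (2006).
\bibitem[V1]{V1} R. Vakil, {\em Counting curves of any genus on rational
ruled surfaces}, arXiv preprint, September 1997.
\bibitem[V2]{V2} R. Vakil, {\em Counting curves on rational surfaces},
Manuscripta Math. 102 (2000).
\end{thebibliography}
\end{document}
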